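\documentclass[12pt,a4paper]{article}
\usepackage{cite,amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\im}{\mathrm i}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Correlation functions of the anisotropic $19$-vertex IRF model and its
quantum spin-$1$ chain for any number of sites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We evaluate the ground state density matrix of the interaction-round-a-face (IRF)
version of the Zamolodchikov-Fateev model, and of its spin-$1$ chain, for any number of
sites and for anisotropy $\Delta=\cos\gamma$, $0<\gamma<\pi/2$. Starting from the known
multiple integral representation of the vertex model, we carry out all the integrations
and obtain an explicit finite sum. Every correlation function is a polynomial in
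$1/\gamma$ and $\pi^2/\gamma^2$ with trigonometric coefficients. We also give the
two-site density matrix of the Zamolodchikov-Fateev chain and the transverse
magnetization of the IRF chain in closed form.
\end{abstract}

\section{Introduction}

The ground state correlations of the spin-$1/2$ XXZ chain are given by multiple
integrals \cite{JM96,KMT}. These factorize into single integrals \cite{BK,HGS}, which in
general are not elementary. Multiple integrals are also available for higher spin, in
the massive regime \cite{Idzumi,BW}, at the isotropic point \cite{Kitanine,GSS} and in
the critical regime \cite{DM,DMerr,Deguchi}. For the isotropic spin-$1$ chain, Kl\"umper,
Nawrath and Suzuki \cite{KNS} found that the two- and three-site density matrices are
polynomials in $\pi^2$, and longer distances were reached in \cite{BS}. Jimbo, Miwa and
Smirnov \cite{JMS} constructed a fermion-current basis for the anisotropic spin-$1$
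chain. They regarded \cite{KNS} as evidence that the infinite volume correlations are
elementary, but did not compute them. In the critical anisotropic chain, the only
explicit density matrix we know of is the one-site result of Deguchi and Sato \cite{DS}.

For face models, density matrices have been obtained for the RSOS models \cite{FW} and
for the IRF version of the six-vertex model \cite{TR}. Recently Tavares, Abreu and
Ribeiro \cite{TAR} introduced the IRF version of the Zamolodchikov-Fateev (ZF)
nineteen-vertex model \cite{ZF}, together with a spin-$1$ chain with three-spin
interaction. Using \cite{KNS}, they computed its correlations at $\Delta=1$ for up to
three edges, which means up to two sites of the chain.

Here we lift both restrictions. Our main result is the finite formula (\ref{main}) for
the density matrix of $n$ edges, valid for all $n$ and all $0<\gamma<\pi/2$. It shows
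that all the correlation functions of the IRF and ZF chains are elementary. The input is
the $2n$-fold integral of Deguchi and Matsui, which was derived under the usual assumption
that the ground state consists of two-strings. We take that representation from the
literature and prove (\ref{main}) from it. The first step, a reduction to $n$ integrals
over string centres, is due to Kitanine \cite{Kitanine} at $\Delta=1$. What is new is the
evaluation of these $n$ integrals.

The plan is as follows. Section \ref{model} recalls the model. Section \ref{density}
relates the IRF and vertex density matrices and states the integral representation.
Section \ref{general} proves the general formula, and section \ref{two} works out the
two-site case. Section \ref{conclusion} contains our conclusions.

\section{The IRF model and its quantum spin-$1$ chain}\label{model}

The heights $a_i$ of the model of \cite{TAR} take values in $\mathbb Z_3$. Each edge
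carries the spin $m_i\in\{+,0,-\}$ defined by $m_i\equiv a_{i+1}-a_i \pmod 3$, and the
weight of a face is the ZF vertex weight of its four edge spins. The Hamiltonian is
${\cal H}_{\rm IRF}=\sum_i h_{i-1,i,i+1}$. The term $h_{i-1,i,i+1}$ changes only $a_i$,
and it acts on the pair $(m_{i-1},m_i)$ as the local ZF Hamiltonian $\hat h$. This is a
real symmetric matrix, invariant under spin reversal and reflection, whose non-zero
elements up to these symmetries are
\begin{equation}
\begin{aligned}
&\hat h^{+0}_{+0}=1-2\Delta^2, && \hat h^{+-}_{+-}=1-4\Delta^2, && \hat h^{00}_{00}=2-4\Delta^2,\\
&\hat h^{+0}_{0+}=1, && \hat h^{+-}_{00}=2\Delta, && \hat h^{+-}_{-+}=-1 .
\end{aligned}\label{h}
\end{equation}

The three sectors of the symmetry $a_i\to a_i+1$ are ZF chains with twists $0$ and
$\pm2\pi/3$ \cite{TAR}. Let the length be even and $\Delta>0$. The sign change
$(-1)^{\sum_j jm_j}$ makes all off-diagonal elements of the untwisted chain non-positive,
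and a twist only multiplies some of them by phases. A twisted sector therefore cannot
have lower energy, and the IRF ground state is
\begin{equation}
\Phi_0(a)=\psi_0(m(a))/\sqrt3, \label{gs}
\end{equation}
where $\psi_0$ is the periodic ZF ground state, of zero magnetization.

The unitary $\operatorname{diag}(1,\im,1)$, applied on every edge, changes the sign of
$\Delta$ in (\ref{h}). It is thus enough to consider $\Delta=\cos\gamma$ with
$0<\gamma<\pi/2$. Throughout we write
\begin{equation}
[x]=\frac{\sin\gamma x}{\sin\gamma},\qquad \kappa=[2]=2\Delta,\qquad
\tau=\frac{\sin\gamma}{\gamma}.
\end{equation}

\section{Density matrix}\label{density}

Let $D^{m'}_{m}$ be the expectation value of $\prod_{j=1}^n|m'_j\rangle\langle m_j|$ in
the state $\psi_0$, in the thermodynamic limit. It vanishes unless $m$ and $m'$ have the
same sum, which we call $M$. We denote by $N_0$ and $N_0'$ the numbers of zeros in $m$
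and $m'$.

A sequence of heights is fixed by its first height and its edge spins. Hence the density
matrix of $n$ edges of the face model consists of three copies of $D/3$, as in
\cite{TAR}. Tracing (\ref{gs}) over the two end heights as well gives the density matrix
of $n-1$ sites of the IRF chain,
\begin{equation}
{\mathbb D}^{\,a'_2\dots a'_n}_{\,a_2\dots a_n}=\frac13\sum_{c,d\in\mathbb Z_3}
D^{\,m(c,a'_2,\dots,a'_n,d)}_{\,m(c,a_2,\dots,a_n,d)} . \label{dict}
\end{equation}
Everything is therefore reduced to the computation of $D$.

We now state the spin-$1$ case of the representation of \cite[section 2]{DMerr} (see
also \cite{Deguchi}), with the rapidities rescaled by $\im\gamma$ and in an orthonormal
basis. Take imaginary inhomogeneities $\lambda_j$, to be sent to zero, and set
$\xi_{2j-1}=\lambda_j$, $\xi_{2j}=\lambda_j-1$. For each $j$, put $1+m_j$ of the two
labels $2j-1,2j$ in a set $\alpha^+$, and $1-m'_j$ of them in a set $\alpha^-$. Attach the
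variables $t_1,\dots,t_{2n}$ to the elements of $\alpha^+$ in decreasing order, and then
to those of $\alpha^-$ in increasing order. The variable attached to $J\in\alpha^\pm$
carries the factor
$\chi^\pm_J(t)=\prod_{l<J}[t-\xi_l\mp1]\prod_{l>J}[t-\xi_l]$. Then
\begin{equation}
D^{m'}_m=\frac{(-1)^{n+M}\kappa^{(N_0'-N_0)/2}}{\prod_{l<l'}[\xi_l-\xi_{l'}]}
\sum_{\alpha^+}\int\prod_{a=1}^{2n}\frac{dt_a}{2\pi\im}\,
\frac{\prod_a\chi(t_a)\,\det S}{\prod_{a<b}[t_b-t_a+1]} . \label{DM}
\end{equation}
The sum runs over the choices of $\alpha^+$, and any one choice of $\alpha^-$ is used.
Each variable runs upwards over two lines. For a small $\epsilon>0$, the first and second
lines are $\Re t=2\epsilon$ and $-1+\epsilon$ for $\alpha^+$, and $\Re t=-\epsilon$ and
$-1-2\epsilon$ for $\alpha^-$. These displacements implement the $\im\epsilon$
prescription of \cite{DMerr}. Finally, $S_{al}=-\pi/\sin\pi(t_a-\xi_l)$ if $t_a$ is on the
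first line and $l$ is odd, or on the second line and $l$ is even, and $S_{al}=0$ otherwise.

If $h_1$ variables of the first line and $h_2$ of the second go to $\pm\im\infty$
together, Cauchy's determinant formula shows that the integrand decays at a rate of at
least
\begin{equation}
\pi(h_1^2+h_2^2)-\gamma(h_1+h_2)(h_1+h_2-1)>0 . \label{rate}
\end{equation}
This justifies the contour shifts below.

\section{Computation of the reduced density matrix}\label{general}

\subsection{Integrals over string centres}

It is convenient to unfold the density matrix into a row of $2n$ sites $p$, with
parameters $z_p$ and occupation numbers $\ell_p\in\{0,1,2\}$,
\begin{equation}
z_{n+1-j}=\lambda_j,\quad z_{n+j}=\lambda_j-1,\qquad
\ell_{n+1-j}=1+m_j,\quad \ell_{n+j}=1-m_j' . \label{unfold}
\end{equation}
Let $p_1\le\dots\le p_{2n}$ be the list in which $p$ occurs $\ell_p$ times. For arbitrary
$z$ define
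\begin{equation}
f_p(t)=\prod_{l<p}[t-z_l+1]\prod_{l>p}[t-z_l-1],\qquad
Q(t)=\frac{\prod_af_{p_a}(t_a)}{\prod_{a<b}[t_b-t_a+1]} .
\end{equation}
Up to normalization, the antisymmetrization of $Q$ is the standard weight function
\cite{TV}.

At the point (\ref{unfold}) we have $\chi^-_{2j-1}=\chi^-_{2j}=f_{n+j}$ and
$\chi^+_{2j-1}+\chi^+_{2j}=\kappa f_{n+1-j}$. If both labels of site $j$ belong to
$\alpha^+$, we use $[x-1][y+1]=[x][y]-[y-x+1]$ with $x=t_a-\lambda_j$ and
$y=t_{a+1}-\lambda_j$. The last term cancels a denominator and leaves a function
symmetric in $t_a,t_{a+1}$, which integrates to zero against $\det S$. So in (\ref{DM}) we
may replace the summed integrand by $\kappa^{N_0}Q\det S$.

Next we move the second-line variables to $\Re t=-\frac12$, one at a time. The poles of
$S$ at $\lambda_j-1$ lie in the way only for $\alpha^-$, and there $f_{n+j'}$ cancels them.
We do cross the poles $t_b=t_a-1$, with $a<b$ and $t_a$ on the first line. Each of them
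binds $t_a$ and $t_b$ into a pair and gives a factor $-\tau$.

There are no other contributions. Indeed, $\det S$ vanishes whenever two variables of the
same line differ by an integer. This cancels the simple poles between a pair and a single
variable, and the at most double poles between two pairs. The poles displaced by
$\pi/\gamma$ are not reached, since $\pi/\gamma>2$. In the same way the unpaired
first-line variables can then be moved to $\Re t=-\frac12$.

Fix the set of pairs, say $h$ of them, and sum over the line of origin of each unpaired
variable. Let $U(t)$ be the row with entries $-\pi/\sin\pi(t-\lambda_j)$, and group the
odd and the even columns of $S$. A pair gives the rows $(U(t_a),0)$ and $(0,U(t_a))$, and
an unpaired variable gives $(U(t),-U(t))$. Add the first block of columns to the second,
and in each pair subtract the second row from the first. Then $2n-h$ rows are supported
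on $n$ columns, so the determinant vanishes unless $h=n$. For $h=n$ it is the sign of the
pairing times the square of a Cauchy determinant.

To collect the pairings, we define
\begin{equation}
B(s|z)=\Big(\prod_{i=1}^n[t_{2i}-t_{2i-1}+1]\sum_{\omega\in S_{2n}}\sgn\omega\;
Q(t_{\omega(1)},\dots,t_{\omega(2n)})\Big)\Big|_{t_{2i-1}=s_i+\frac12,\ t_{2i}=s_i-\frac12}
\label{B}
\end{equation}
and, with an auxiliary twist $\alpha$,
\begin{equation}
{\cal J}(z,\alpha)=\frac1{n!}\int\prod_{i=1}^n\frac{ds_i\,e^{\im\alpha s_i}}{2\pi\im}\;
W B,\qquad
W=\frac{\prod_{i<j}\sin^2\pi(s_i-s_j)}{\prod_{i=1}^n\prod_{p=1}^{2n}\cos\pi(s_i-z_p)} .
\label{J}
\end{equation}
Initially all $z_p$ are close to $-\frac12$ and the contours are $\Re s_i=-\frac12$.

We continue $\cal J$ to the point (\ref{unfold}) term by term in $\omega$. Suppose the
first member of a pair carries $f_p$ with $p\le n$. This factor cancels the poles
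$s=z_l+\frac12$ with $l>n$, so the contour can be moved to $\Re s=-\frac12+2\epsilon$. If
instead $p>n$, the second member cancels the poles $s=z_l-\frac12$ with $l\le n$, and the
contour can be moved to $\Re s=-\frac12-\epsilon$. No pinching occurs, so $\cal J$ is
holomorphic near (\ref{unfold}). These are precisely the contours obtained above for
$t_a=s+\frac12$.

The Cauchy determinants supply a factor $\pi^{2n}\prod_{i<j}\sin^2\pi\lambda_{ij}$, where
$\lambda_{ij}=\lambda_i-\lambda_j$. The prefactor of (\ref{DM}) has the denominator
$\prod_{i<j}[\lambda_{ij}]^2[\lambda_{ij}+1][\lambda_{ij}-1]$. Letting $\lambda_j\to0$ we
obtain
\begin{equation}
D^{m'}_m=(-1)^{M+n(n+1)/2}\,\kappa^{(N_0+N_0')/2}\,\tau^{n^2}\pi^{n(n+1)}\,{\cal J}(z^0,0),
\label{nfold}
\end{equation}
where $z^0=(0,\dots,0,-1,\dots,-1)$ has $n$ entries of each kind.

\subsection{The finite formula}

The function $B$ is a Laurent polynomial in the $e^{\im\gamma z_p}$ and a rational
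function of the $e^{2\im\gamma s_i}$. We expand it in the region
$\Im s_1>\dots>\Im s_n$, using
$1/\sin x=-2\im\sum_{j\ge0}e^{\im(2j+1)x}$ for $\Im x>0$:
\begin{equation}
B(s|z)=\sum_{\mu\in\mathbb Z^n}\ \sum_{\rho\in\mathbb Z^{2n},\ |\rho_p|\le2n}
b_{\mu\rho}\;e^{2\im\gamma\,\mu\cdot s+\im\gamma\,\rho\cdot z}. \label{expand}
\end{equation}
Each $b_{\mu\rho}$ is a Laurent polynomial in $e^{\im\gamma}$ over $\mathbb Q(\im)$, divided
by a power of $\sin\gamma$. For a subset $I=\{i_1<\dots<i_n\}$ of $\{1,\dots,2n\}$, set
\begin{equation}
X_I(z,\alpha)=\sum_{\substack{\mu,\rho\\ |\rho_{i_a}+2\mu_a|\le2n\ \text{for all }a}}
b_{\mu\rho}\,e^{\im\gamma\rho\cdot z}\prod_{a=1}^n
\frac{\im\,e^{\im(\alpha+2\gamma\mu_a)z_{i_a}}}{2\sin(\gamma\mu_a+\alpha/2)} . \label{X}
\end{equation}
This is a finite sum, because $|\mu_a|\le2n$. Our main result is that, for every $n$ and
every $0<\gamma<\pi/2$,
\begin{equation}
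\boxed{\;D^{m'}_m=(-1)^M\kappa^{(N_0+N'_0)/2}(\pi\tau)^{n^2}
\lim_{z\to z^0,\ \alpha\to0}\ \sum_{|I|=n}
\frac{X_I(z,\alpha)}{\prod_{p\in I}\prod_{l\notin I}\sin\pi(z_p-z_l)}\;}
\label{main}
\end{equation}
The sum over $I$ is holomorphic at the limit point. By (\ref{nfold}), both statements
follow from the identity
\begin{equation}
{\cal J}(z,\alpha)=\frac{(-1)^{n(n+1)/2}}{\pi^n}\sum_{|I|=n}
\frac{X_I(z,\alpha)}{\prod_{p\in I}\prod_{l\notin I}\sin\pi(z_p-z_l)} . \label{ident}
\end{equation}
By analytic continuation, it suffices to prove (\ref{ident}) for generic $z_p$ close to
$-\frac12$ and for $|\alpha|<1$, $\Im\alpha>0$. We do so first for $\gamma=\pi/N$, and
then for all $\gamma$.

\subsection{Two properties of the integrand}

Bringing the sum in (\ref{B}) to a common denominator gives the numerator
\begin{equation}
\sum_\omega\sgn\omega\prod_af_{p_a}(t_{\omega(a)})\prod_{a<b}[t_{\omega(b)}-t_{\omega(a)}-1]
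=P(t)\prod_{a<b}[t_a-t_b], \label{P}
\end{equation}
where $P$ is a symmetric trigonometric polynomial. It follows that
\begin{equation}
B(s|z)=\frac{(-\kappa)^{-n}\,P(s_1+\frac12,s_1-\frac12,\dots,s_n+\frac12,s_n-\frac12)}
{\prod_{i<j}[s_{ij}-2][s_{ij}-1][s_{ij}+1][s_{ij}+2]},\qquad s_{ij}=s_i-s_j. \label{BP}
\end{equation}

The first property is the familiar wheel condition:
\begin{equation}
P(t)=0\quad\text{if three of the $t_a$ are equal to } z_p+1,\ z_p,\ z_p-1 . \label{wheel}
\end{equation}
In a non-zero term on the left of (\ref{P}), the last product forces these three values
to appear in this order. Moreover $f_l(z_p+1)=0$ for $l<p$, and $f_l(z_p-1)=0$ for $l>p$.
Since the $p_a$ are non-decreasing, all three values would have to sit on site $p$. This
contradicts $\ell_p\le2$.

The second property is a bound on the degree. Put $s_a=z_{i_a}+{\rm const}$ and
$x_p=e^{\im\gamma z_p}$, and let one $x_p$ tend to $0$ or $\infty$. If $p\notin I$, each of
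the $2n$ functions $f$ in a term of (\ref{B}) contains at most one growing factor. If
$p\in I$, the numerator has at most $2(2n-1)+(2n-2)$ growing factors and the denominator
has $4(n-1)$. In both cases
\begin{equation}
B=O(|x_p|^{2n}+|x_p|^{-2n}). \label{degree}
\end{equation}

\subsection{Evaluation at $\gamma=\pi/N$}

Let $\gamma=\pi/N$ with an integer $N\ge5$. All the poles of (\ref{BP}) are then simple
and lie at integer $s_{ij}$, where $W$ has double zeros. Moreover $WB$ has period $N$ in
each $s_i$. Shifting a contour by $N$ multiplies the integral by $e^{\im\alpha N}$, and it
crosses only the poles $s_i=z_p+j+\frac12$, $0\le j<N$.

The residue of $1/\prod_l\cos\pi(s-z_l)$ at such a pole is
$1/(\pi\prod_{l\ne p}\sin\pi(z_p-z_l))$. Two variables cannot use the same $p$, again
because of the double zeros. We thus obtain (\ref{ident}) with $X_I$ replaced by
\begin{equation}
Y_I=\frac1{(1-e^{\im\alpha N})^n}\sum_{j_1,\dots,j_n=0}^{N-1}
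e^{\im\alpha\sum_as_a}B(s|z)\Big|_{s_a=z_{i_a}+j_a+\frac12}. \label{Y}
\end{equation}
It remains to show that $Y_I=X_I$.

The function $\tilde Y_I=e^{-\im\alpha\sum_az_{i_a}}Y_I$ is rational in the $x_p$. For
non-zero $x_p$, it can only have simple poles on the hyperplanes $z_p-z_l\in\mathbb Z$,
where $p=i_a$ and $l=i_b$. We claim that the residues vanish.

On such a hyperplane, $s_a$ and $s_b$ run over the same $N$ points of a circle of length
$N$. The points $z_p$ and $z_l$ cut this circle into at most two arcs. A term of (\ref{Y})
is singular only if $s_a$ and $s_b$ are at distance $1$ or $2$ on the circle, and there are
two cases.
\begin{itemize}
\item The short segment between them contains a cut point $z\in\{z_p,z_l\}$. Then the
numbers $s_a\pm\frac12$, $s_b\pm\frac12$ include $z+1,z,z-1$ modulo $N$, and the residue is
zero by (\ref{wheel}).
\item The short segment lies inside one arc. Exchanging the positions of $s_a$ and $s_b$
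then gives another term of (\ref{Y}) with the same $s_a+s_b$. Its residue is opposite,
because $B$ is symmetric.
\end{itemize}
This proves the claim. Hence $\tilde Y_I$ is a Laurent polynomial, and by (\ref{degree})
its exponents lie between $-2n$ and $2n$.

Its coefficients can be read off in the region $\Im z_{i_1}>\dots>\Im z_{i_n}$, where
(\ref{expand}) may be inserted in (\ref{Y}). The sums over $j_a$ are geometric,
\begin{equation}
\frac1{1-e^{\im\alpha N}}\sum_{j=0}^{N-1}e^{\im(\alpha+2\gamma\mu)(z+j+\frac12)}
=\frac{\im\,e^{\im(\alpha+2\gamma\mu)z}}{2\sin(\gamma\mu+\alpha/2)} .
\end{equation}
This gives (\ref{X}) without the restriction on $\rho_{i_a}+2\mu_a$. That number is the
exponent of $x_{i_a}$, so by the uniqueness of Laurent expansions the terms violating the
restriction add up to zero. Therefore $Y_I=X_I$. Note that the finite expression (\ref{X})
depends on $N$ only through $\gamma$.

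\subsection{Arbitrary anisotropy}

Fix $z$ and $\alpha$, and regard both sides of (\ref{ident}) as functions of
$\nu=\pi/\gamma$ in a half-plane $\Re\nu>\nu_0$, with $\nu_0$ large. Give the $n$ contours
slightly different real parts.

The arguments $y$ of the denominators in (\ref{B}) then stay at a fixed distance from
$\nu\mathbb Z$, so that $|[y]|$ is bounded below uniformly in $\nu$. For the numerators we
have $|[y]|\le C(1+|y|)e^{|\gamma y|}$ with $|\gamma|\le\pi/\nu_0$. Finally
$|W|\le Ce^{-2\pi\sum_i|\Im s_i|}$. It follows that $\cal J$ is holomorphic and bounded in
the half-plane.

The right-hand side of (\ref{ident}) is meromorphic at $\gamma=0$. For $\nu_0$ large it
is therefore holomorphic in the half-plane and grows at most like a power of $\nu$. After
division by this power, the difference of the two sides is a bounded holomorphic function
which vanishes at all large integers. By Carlson's theorem it vanishes identically.

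This proves (\ref{ident}) for small $\gamma$. Both sides are real analytic on
$0<\gamma<\pi/2$, the left by (\ref{rate}) and the right because $\Im\alpha>0$. So
(\ref{ident}) and (\ref{main}) hold on the whole interval.

\subsection{Structure of the correlation functions}

The limit in (\ref{main}) can be taken along the line
$z_p=z_p^0+p\,\varepsilon/\gamma$, $\alpha=2\varepsilon$, where it is the coefficient of
$\varepsilon^0$. On this line, the factor $(\pi\tau)^{n^2}/\prod\sin\pi(z_p-z_l)$ equals
$(\sin\gamma/\varepsilon)^{n^2}$ times a power series in $\pi^2\varepsilon^2/\gamma^2$ with
rational coefficients. The function $X_I$ has a pole of order at most $n$ in
$\varepsilon$. It contains $\gamma$ only through $e^{\im\gamma}$ and through the factors
$e^{2\im p\varepsilon^2/\gamma}$. Since $D$ is real and $N_0+N_0'$ is even, we conclude that
\begin{equation}
D^{m'}_m=\sum_{j+l\le n(n+1)/2}c_{jl}\;\frac1{\gamma^{j}}\Big(\frac{\pi^2}{\gamma^2}\Big)^{l},
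\qquad c_{jl}\in\mathbb Q(\cos\gamma,\sin\gamma). \label{structure}
\end{equation}
The $c_{jl}$ are fixed rational functions of $\cos\gamma$ and $\sin\gamma$, except at the
finitely many $\gamma$ where $\sin\mu\gamma=0$ for some $0<\mu\le2n$. At those points the
same expansion gives (\ref{structure}) with other coefficients. By (\ref{dict}), the same
structure holds for the IRF chain.

In particular, when $\gamma/\pi$ is rational, every element of these density matrices is
a polynomial in $1/\pi$ with algebraic coefficients. For $\gamma\to0$ the integral
(\ref{J}) tends to its isotropic version. The limit is the constant term of
(\ref{structure}) in $\gamma$, a rational polynomial in $\pi^2$, as was found for small
$n$ in \cite{KNS,TAR}.

\section{The two-site density matrix}\label{two}

For $n\le2$ it is quickest to work directly with (\ref{nfold}). We put $s=\sigma-1$,
$a=[\sigma+\frac12]$, $b=[\sigma-\frac12]$ and $\delta=\tau\partial_\sigma$. Then
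\begin{equation}
a^2+b^2-\kappa ab=1,\qquad \delta a=\Delta a-b,\qquad \delta b=a-\Delta b,
\end{equation}
and the shift $\sigma\to\sigma+1$ acts as $(a,b)\to(\kappa a-b,a)$. We use the average
\begin{equation}
\langle F\rangle=\tau\int_{\im\mathbb R}\frac{d\sigma}{2\pi\im}\frac{\pi^2F(\sigma)}{\cos^2\pi\sigma},
\qquad \langle1\rangle=\tau,\qquad
\langle F(\sigma+1)\rangle-\langle F\rangle=(\delta F)(\tfrac12). \label{shift}
\end{equation}
For $n=1$, the probability of $m=+$, or equally of $m=-$, is
\begin{equation}
p_+=-\langle ab\rangle=\frac{1-\Delta\tau}{2\sin^2\gamma},
\end{equation}
in agreement with \cite{DS}.

For $n=2$ there are seven independent elements. They are the diagonal ones $p_{++}$,
$p_{+0}$, $p_{+-}$, $p_{00}$, and $e_1=D^{+0}_{0+}$, $e_2=D^{+-}_{00}$, $e_3=D^{+-}_{-+}$. We
introduce
\begin{equation}
k=4\Delta^2,\qquad \theta=\pi^2\tau^2,\qquad u=\frac1{k-1},\qquad
g=\frac{3\Delta\tau-2\Delta^2-1}{4\sin^4\gamma}.
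\end{equation}

\subsection{Evaluation of the double integrals}

The elements $p_{++}=p_{--}$, $p_{+-}$ and $e_3$ correspond to $\ell=(0,0,2,2)$, $(0,2,0,2)$
and $(0,2,2,0)$. By (\ref{nfold}) each of them equals ${\cal L}[B]/12$, where, with
$d=\sigma_1-\sigma_2$,
\begin{equation}
{\cal L}[\Phi]=-6\pi^6\tau^4\!\iint\!\frac{d\sigma_1d\sigma_2}{(2\pi\im)^2}
\frac{\sin^2\pi d\;\,\Phi}{\cos^4\pi\sigma_1\cos^4\pi\sigma_2}
=\big\langle\!\big\langle(4\theta-\delta_1^2-\delta_2^2+3\delta_1\delta_2)\Phi\big\rangle\!\big\rangle .
\end{equation}
The second form follows by integration by parts.

Let $F=a^3b^2(\kappa a-b)$, $\bar F=a^2b^3(\kappa b-a)$ and
$K(d)=1/([d]^2([d]^2-1))$. Indices $1,2$ denote the arguments $\sigma_1,\sigma_2$, and a
superscript $\pm$ denotes a shift by $\pm1$. Six permutations contribute to (\ref{B}). With
the contours brought to the imaginary axis, they give
\begin{equation}
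B\simeq2T+\frac{k\,\varphi_1\varphi_2}{([d]^2-1)^2},\qquad
\begin{array}{c|c|c}
 & T & \varphi\\ \hline
p_{++} & \bar F_1F_2K(d-1) & a^3b^3\\
p_{+-} & F_1F_2K(d) & a^2b^4\\
e_3 & F_1\bar F_2K(d) & ab^4(\kappa b-a)
\end{array}
\end{equation}
where $\simeq$ means equality under $\cal L$. In terms of $c(d)=\sin\gamma\cot\gamma d$ and
$C(d)=c(d-1)-c(d+1)$, the partial fractions are
\begin{equation}
K=\frac{C}{\kappa}-\frac1{[d]^2},\qquad
\frac{k}{([d]^2-1)^2}=\frac1{[d-1]^2}+\frac1{[d+1]^2}-\frac{k-2}{\kappa}\,C .
\end{equation}

We use the symmetry of $\cal L$ and shift the variables so as to bring all the poles to
$d=0$. If $A$ vanishes at least to second order at $\sigma=\frac12$, then (\ref{shift})
gives
\begin{equation}
{\cal L}[A_1^+G_2\,\eta(d)]-{\cal L}[A_1G_2\,\eta(d-1)]
=\big\langle3\,\delta^2\!A(\tfrac12)\,\big(G\,\delta H+\delta(GH)\big)-\delta^3\!A(\tfrac12)\,GH\big\rangle,
\label{bdry}
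\end{equation}
with $H(\sigma)=\eta(-\sigma-\frac12)$. In every case that occurs, the zeros of $G$ cancel the
poles of $H$. The term $\bar F_1F_2\,c(d-2)$ is shifted once in each variable, the second
time with the mirror image of (\ref{bdry}).

The result is ${\cal L}[B]={\cal L}[\Pi]-\beta$, where $\beta$ is the sum of the boundary
terms (\ref{bdry}). For $p_{++}$,
\begin{equation}
\Pi=\frac{2(\varphi_1^+\varphi_2-\bar F_1^+F_2)}{[d]^2}
+\frac{2c(d)}\kappa\big(\bar F_1^+F_2^--\bar F_1F_2-(k-2)\varphi_1^+\varphi_2\big).
\end{equation}
For $p_{+-}$ and $e_3$, with $G=F$ and $G=\bar F$ respectively,
\begin{equation}
\Pi=\frac{2(\varphi_1^+\varphi_2-F_1G_2)}{[d]^2}
+\frac{2c(d)}\kappa\big(F_1^+G_2+G_1^+F_2-(k-2)\varphi_1^+\varphi_2\big).
\end{equation}
Here $[d]=b_1a_2-a_1b_2$ and $[d]\,c(d)=a_1a_2+b_1b_2-\Delta(a_1b_2+b_1a_2)$. After
symmetrization the poles at $d=0$ cancel. Using $a^2+b^2-\kappa ab=1$, we can write $\Pi$ as
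a homogeneous polynomial of degree six in each pair $(a_i,b_i)$.

The moments $M_j=\langle a^jb^{6-j}\rangle=M_{6-j}$ are fixed by (\ref{shift}):
\begin{equation}
M_0=\frac{10g+2u}{3\kappa(4-k)},\quad M_1=\frac\kappa2M_0,\quad
M_2=\frac{k+1}5M_0-\frac u{5\kappa},\quad M_3=\frac{\kappa(k+6)}{20}M_0-\frac{3u}{10}.
\end{equation}
The averages of $\delta(a^jb^{6-j})$ are $u\,(0,-1/\kappa,-1,0,1,1/\kappa,0)$ for
$j=0,\dots,6$. Those of $\delta^2(a^jb^{6-j})$ are
$M_j''=M_{6-j}''=u\,(-6/\kappa,-3,\kappa+2/\kappa,6)$ for $j=0,\dots,3$.

Write $\langle\!\langle\Pi\rangle\!\rangle$ as a quadratic form $q$ in
$(X,Y,Z)=(M_0,M_2,M_3)$, and put $\langle\!\langle\delta_1\delta_2\Pi\rangle\!\rangle=u\,q_0$.
Then
\begin{equation}
{\cal L}[B]=4\theta q-(M_0''\partial_X+M_2''\partial_Y+M_3''\partial_Z)\,q+3uq_0-\beta .
\label{LB}
\end{equation}
Multiplying out, we find for $p_{++}$
\begin{align*}
q&=-2k^2XY+\tfrac12\kappa k(k+4)XZ+2k(k+7)Y^2-3\kappa(5k+4)YZ+k(k+10)Z^2,\\
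q_0&=-2(k+2),\qquad \beta=(2-k)g-2(k+1)u,
\end{align*}
for $p_{+-}$
\begin{align*}
q&=\tfrac12k^2(k^2+1)X^2-k(6k^2+k+2)XY+\kappa k(4k+1)XZ\\
&\quad+(19k^2-5k+12)Y^2-\kappa^{-1}(24k^2-6k+8)YZ+6kZ^2,\\
q_0&=5k+2,\qquad \beta=2k^{-1}\big((3k-2)g+2(3k^2+1)u\big),
\end{align*}
and for $e_3$
\begin{align*}
q&=\tfrac12k^2X^2-k(4k^2-3k+8)XY+\kappa(k^3+3k^2-k+4)XZ\\
&\quad+(k^3+22k^2+k+12)Y^2-\kappa^{-1}(10k^3+38k^2-2k+8)YZ+10k(k+1)Z^2,\\
q_0&=k^2-3k-2,\qquad \beta=2k^{-1}\big((-3k^2+7k-2)g+(3k^2-4k+2)u\big).
\end{align*}

\subsection{Results in the thermodynamic limit}

Inserting the moments in (\ref{LB}) gives
\begin{equation}
\begin{aligned}
p_{++}&=\frac{\theta}{108}\big((k^2+12k-4)g^2+4(k-2)g+4\big)-\frac{2(4-k)g}9-\frac7{18}+2R,\\
p_{+-}&=\frac{\theta}{54}\big((7k+2)g^2+4g\big)-\frac{(4-k)g}9+\frac{11}{36}-R,\\
e_3&=\frac{\theta}{54}\big((k-1)(3k-2)g^2+4g+6\big)+\frac{(k-1)(4-k)g}9-\frac{5k+16}{36}+2R,
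\end{aligned}\label{three}
\end{equation}
where $R=(4\theta-27)/(108(k-1))$. The pole of $R$ at $\gamma=\pi/3$ is only apparent,
since $\theta=27/4$ there.

The other four elements need no further integration. The partial traces give
\begin{equation}
p_{+0}=p_+-p_{++}-p_{+-},\qquad p_{00}=1-2p_+-2p_{+0}.
\end{equation}
The known ground state energy per site \cite{Sogo,KR} is $-4\Delta^2$ in the normalization
(\ref{h}). By the Hellmann-Feynman theorem, $\partial_\Delta\hat h$ then has the
expectation value $-8\Delta$. These two conditions yield
\begin{equation}
e_2=-2\Delta\,(p_+-p_{+-}),\qquad
e_1=\tfrac12\big(e_3-p_{+-}-1+2p_++k(p_+-p_{+-})\big).
\end{equation}

By (\ref{dict}), the one-site density matrix of the IRF chain has diagonal elements $1/3$,
and all its off-diagonal elements equal $(2e_1+2e_2+e_3)/3$. The transverse magnetization
is therefore
\begin{equation}
\langle S_i^x\rangle=\frac{2\sqrt2}{3}\Big(2e_3+p_+-1+(2\Delta-1)^2(p_+-p_{+-})\Big).
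\label{Sx}
\end{equation}
For $-1<\Delta<0$ only $e_2$ changes sign, so (\ref{Sx}) remains valid with
$\gamma=\arccos|\Delta|$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|c|}
\hline
$\gamma$ & $p_+$ & $p_{++}$ & $p_{+-}$ & $e_3$\\ \hline
$\to0$ & $\frac13$ & $\frac{8\pi^2}{135}-\frac59$ & $\frac7{18}-\frac{2\pi^2}{135}$
 & $\frac{2\pi^2}{15}-\frac76$\\ \hline
$\frac\pi4$ & $1-\frac2\pi$ & $8-\frac{136}{3\pi}+\frac{64}{\pi^2}$
 & $9-\frac{164}{3\pi}+\frac{256}{3\pi^2}$ & $1-\frac{28}{3\pi}+\frac{64}{3\pi^2}$\\ \hline
$\frac\pi3$ & $\frac23-\frac{\sqrt3}{2\pi}$ & $\frac59-\frac{7\sqrt3}{6\pi}+\frac{27}{16\pi^2}$
 & $\frac79-\frac{19\sqrt3}{12\pi}+\frac{27}{8\pi^2}$ & $\frac{\sqrt3}\pi-\frac13$\\ \hline
$\to\frac\pi2$ & $\frac12$ & $\frac14$ & $\frac14$ & $\frac14$\\ \hline
\end{tabular}
\caption{Exact density matrix elements at some values of the anisotropy.}\label{tab}
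\end{table}

Some special values are listed in Table \ref{tab}. For $\gamma\to0$ one has $g\to-1/15$,
and the first row reproduces the two-site density matrix of \cite{KNS}, which was obtained
by a different method. Equation (\ref{Sx}) gives
\begin{equation}
\langle S^x_i\rangle\big|_{\Delta=1}=\sqrt2\Big(\frac{76\pi^2}{405}-\frac{55}{27}\Big),\qquad
\langle S^x_i\rangle\big|_{\Delta=1/2}=\frac{\sqrt6}{\pi}-\frac{2\sqrt2}{3}.
\end{equation}
The first of these is the value $-0.261577\ldots$ found in \cite{TAR}.

\section{Conclusion}\label{conclusion}

Equations (\ref{dict}) and (\ref{main}) give the ground state density matrices of the
nineteen-vertex IRF model, of its spin-$1$ chain and of the ZF chain as finite sums. They
cover any number of sites and all $0<|\Delta|<1$, with $|\Delta|=1$ as a limit. The
correlation functions have the elementary form (\ref{structure}), and the two-site case is
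fully explicit. The transcendental integrals of the spin-$1/2$ chain are absent because of
the wheel condition (\ref{wheel}), which makes the series for $X_I$ terminate.

The identification of (\ref{DM}) with the thermodynamic limit rests on the string
assumption of \cite{DM,DMerr}, which we have not tried to remove. The number of terms in
(\ref{main}) grows quickly with $n$, and the long-distance asymptotics does not follow
directly from it. It would be interesting to extend the argument to higher integer spin,
where the wheel condition involves longer strings, and to the massive regime.

\begin{thebibliography}{99}
\bibitem{JM96} M. Jimbo and T. Miwa, J. Phys. A 29 (1996) 2923.
\bibitem{KMT} N. Kitanine, J.M. Maillet and V. Terras, Nucl. Phys. B 567 (2000) 554.
\bibitem{BK} H.E. Boos and V.E. Korepin, J. Phys. A 34 (2001) 5311.
\bibitem{HGS} M. Jimbo, T. Miwa and F. Smirnov, J. Phys. A 42 (2009) 304018.
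\bibitem{Idzumi} M. Idzumi, Int. J. Mod. Phys. A 9 (1994) 4449.
\bibitem{BW} A.H. Bougourzi and R.A. Weston, Nucl. Phys. B 417 (1994) 439.
\bibitem{Kitanine} N. Kitanine, J. Phys. A 34 (2001) 8151, arXiv:math-ph/0104016.
\bibitem{GSS} F. G\"ohmann, A. Seel and J. Suzuki, J. Stat. Mech. (2010) P11011.
\bibitem{DM} T. Deguchi and C. Matsui, Nucl. Phys. B 831 (2010) 359, arXiv:0907.0582.
\bibitem{DMerr} T. Deguchi and C. Matsui, \emph{On the evaluation of form factors and
correlation functions for the integrable spin-$s$ XXZ chains via the fusion method},
arXiv:1103.4206.
\bibitem{Deguchi} T. Deguchi, J. Stat. Mech. (2012) P04001, arXiv:1105.4722.
\bibitem{KNS} A. Kl\"umper, D. Nawrath and J. Suzuki, J. Stat. Mech. (2013) P08009,
arXiv:1304.5512.
\bibitem{BS} C. Babenko and F. Smirnov, \emph{Fermion-current basis and correlation
functions for the integrable spin 1 chain}, arXiv:1902.07054.
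\bibitem{JMS} M. Jimbo, T. Miwa and F. Smirnov, Theor. Math. Phys. 181 (2014) 1169,
arXiv:1402.6893.
\bibitem{DS} T. Deguchi and J. Sato, SIGMA 7 (2011) 056.
\bibitem{FW} H. Frahm and D. Westerfeld, SciPost Phys. 11 (2021) 057.
\bibitem{TR} T.S. Tavares and G.A.P. Ribeiro, \emph{Correlation functions of the
six-vertex IRF model and its quantum spin chain}, arXiv:2409.05814.
\bibitem{TAR} T.S. Tavares, H.B. Abreu and G.A.P. Ribeiro, \emph{Correlation functions of
the 19-vertex IRF model and its integrable quantum spin-1 chain}, arXiv:2610.03349.
\bibitem{ZF} A.B. Zamolodchikov and V.A. Fateev, Sov. J. Nucl. Phys. 32 (1980) 298.
\bibitem{TV} V. Tarasov and A. Varchenko, Ast\'erisque 246 (1997).
\bibitem{Sogo} K. Sogo, Phys. Lett. A 104 (1984) 51.
\bibitem{KR} A.N. Kirillov and N.Yu. Reshetikhin, J. Phys. A 20 (1987) 1565.
\end{thebibliography}

\end{document}
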